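\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill\rule{2.5mm}{3mm}\medskip}
\newcommand{\Case}[1]{\smallskip\noindent{\sc Case #1.}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large HAMILTON PATHS AND CYCLES IN VERTEX-TRANSITIVE GRAPHS OF ORDER $kp$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be any positive integer and let $p$ be a prime that is large in terms of $k$. We prove that a
connected vertex-transitive graph of order $kp$ has a Hamilton cycle if $k$ and $p-1$ are coprime, and also
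if the graph is not genuinely imprimitive. It has a Hamilton path if a transitive group of its automorphisms
has a normal subgroup with orbits of length $k$. In all cases it has a cycle that misses at most
$2k^2\sqrt p$ vertices.
\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} vertex-transitive graph, Hamilton cycle, Hamilton path, semiregular automorphism,
Brauer diagram.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

Our subject is the traversability of connected vertex-transitive graphs of order $kp$, where $k$ is fixed and
$p$ is a prime. It is an open problem, raised by Lov\'asz in 1969 \cite{Lo}, whether connectedness and
vertex-transitivity force a Hamilton path. Thomassen conjectured that in all sufficiently large graphs they
force a Hamilton cycle.

Kutnar and \v Sparl \cite{KS} found Hamilton paths in all connected vertex-transitive graphs of order $6p$.
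They also found Hamilton cycles in those which are not genuinely imprimitive, other than the truncation of
the Petersen graph. Du and Zhou \cite{DZ} have since shown that this is the only nonhamiltonian example of
order $6p$. The Hamilton cycle problem is also settled for the orders $4p$ \cite{KM}, $10p$ \cite{CLY} and
$pq$ with $q$ a prime \cite{DKM}, and for prime powers \cite{MMM}. For the order $2pq$ see \cite{YZ,Zh}.
Morris and Wilk \cite{MW} dealt with Cayley graphs of order $kp$ for $k<48$, using a computer. For
arbitrary order $n$, Hamilton cycles exist when the valency is linear in $n$ and $n$ is large \cite{CHM}. Li
and Methuku \cite{LM} obtained cycles of length $n^{1-o(1)}$ in general. Ma and Zhao \cite{MZ} obtained
cycles of linear length, and of length $(1-d^{-1/100})n$ when the valency $d$ is large.

We prove the following result, in which $k$ is arbitrary.

\begin{theorem}
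\label{the:main}
For every positive integer $k$ there is a number $p_0(k)$ such that the following hold for every prime
$p\ge p_0(k)$ and every connected vertex-transitive graph $X$ of order $kp$.
\begin{itemize}
\item[(i)] If $\gcd(k,p-1)=1$, then $X$ has a Hamilton cycle.
\item[(ii)] If $X$ is not genuinely imprimitive, then $X$ has a Hamilton cycle.
\item[(iii)] If some transitive subgroup of $\Aut X$ has a normal subgroup $N$ with orbits of length $k$,
then $X$ has a Hamilton path. If moreover $k$ is odd, or $N$ has no subgroup of index $2$, then $X$ has a
Hamilton cycle.
\item[(iv)] In all cases $X$ has a cycle of length at least $kp-2k^2\sqrt p$.
\end{itemize}
\end{theorem}

For every odd $k$, part (i) settles the order $kp$ for a set of primes of positive density. For instance, it
covers $9p$ and $27p$ for all large $p\equiv2\pmod 3$. We know of no odd composite $k$ for which Lov\'asz's
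question had been answered for infinitely many $p$. Part (ii) carries the second half of the main theorem of
\cite{KS} from $k=6$ to every $k$, for large $p$. By part (iii), if $H$ is any finite group and $p$ is large,
then every connected Cayley graph of $H\times\ZZ_p$ has a Hamilton path, and it has a Hamilton cycle if $H$
has no subgroup of index $2$. Morris \cite{Mo} proved the latter for $H=A_5$ and $p\equiv1\pmod{30}$.

One would like to have a Hamilton cycle for every $k$ and every large $p$, with no further hypothesis. We do
not prove this, and in that generality we have only (iv). The cases left open are described in
Section~\ref{sec:proof}. We do not estimate $p_0(k)$, and the theorem says nothing about small primes.

The usual method for these orders lifts a Hamilton cycle from the quotient by a semiregular automorphism of
order $p$ (see \cite{Al}). For general $k$ that quotient is not known to be hamiltonian. We lift only a
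$2$-factor, and then merge its cycles along a spanning tree, as is done with quadrilaterals in Cartesian
products \cite{BP}. Our graphs need not contain short cycles, so the quadrilaterals have to be simulated.
For this we move free ends of paths, much as in the rotations of P\'osa \cite{Po}, and record the effect by
diagrams of the kind introduced by Brauer \cite{Br}. Unwanted permutations are removed by taking powers, and
a large $p$ provides the room to do so.

Section~\ref{sec:notation} fixes the terminology and lists the results that we quote. The simulation is
developed in Section~\ref{sec:switch} and applied to graphs with blocks of size $k$ in
Section~\ref{sec:blocks}. Section~\ref{sec:quasi} analyses the automorphism group and disposes of the
primitive and quasiprimitive graphs. Long cycles are constructed in Section~\ref{sec:long}, and
Theorem~\ref{the:main} is deduced in Section~\ref{sec:proof}.

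\section{Notation and preliminary results}
\label{sec:notation}

Graphs are simple and, except for the tubes of Section~\ref{sec:switch}, finite. An {\em arc} is an ordered
pair of adjacent vertices. Permutations act on the right. The integer $k$ is fixed, and the prime $p$ is
always assumed to be sufficiently large in terms of $k$. In particular $p$ is odd and $p>k$.

As in \cite{KS}, a graph $X$ is {\em genuinely imprimitive} if some transitive subgroup of $\Aut X$ has a
nontrivial intransitive normal subgroup. The other vertex-transitive graphs are the {\em primitive} and the
{\em quasiprimitive} ones. An automorphism is {\em $(m,p)$-semiregular} if it has exactly $m$ orbits, all of
length $p$.

We often use K\"onig's theorem, that a regular bipartite multigraph splits into perfect matchings.
Equivalently, the arcs of a regular digraph split into permutations. We also use the fact that, if every
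vertex of a finite digraph has equal indegree and outdegree, then every arc lies on a directed cycle.

\begin{proposition}{\rm\cite[Theorem~3.4]{Ma}}
\label{pro:semireg}
A vertex-transitive graph of order $kp$, with $k<p$, has a $(k,p)$-semiregular automorphism.
\end{proposition}

\begin{proposition}{\rm\cite{CHM}}
\label{pro:dense}
For every $\varepsilon>0$ there is $n_0$ such that every connected vertex-transitive graph of order
$n\ge n_0$ and valency at least $\varepsilon n$ has a Hamilton cycle.
\end{proposition}

Liebeck and Saxl \cite[Corollary~1.2 and Table~3]{LS} listed the primitive groups of degree $mp$ with $m<p$,
using the classification of finite simple groups. In each infinite family of their list, apart from those
named below, $m$ tends to infinity with $p$. So their result has the following consequence.

\begin{proposition}
\label{pro:LS}
Let $T$ be a nonabelian simple group with a maximal subgroup $U$ of index $n=mp$, where $m\le k$ and $p$ is
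sufficiently large in terms of $k$. Then either $T=A_n$ and $U$ is a point stabilizer, or $T=\PSL(d,q)$,
$n=(q^d-1)/(q-1)$ and $U$ is the stabilizer of a point or a hyperplane of the projective space.
\end{proposition}

The last fact goes back to Kotzig \cite{Ko}. Loops are allowed in it.

\begin{lemma}
\label{lem:kotzig}
If a connected multigraph has an even number of edges, then its edges can be grouped in twos so that the two
edges of each group have a common vertex.
\end{lemma}

\begin{proof}
Orient the edges arbitrarily. The number of vertices of odd outdegree is even. Reversing all edges of a path
between two of them reduces this number by two. When all outdegrees are even, group the edges leaving each
vertex.
\end{proof}

\section{Switches in periodic graphs}
\label{sec:switch}

The infinite graphs of this section will serve as local models in Section~\ref{sec:blocks}.

Fix a set $\Omega$ of size $k$. A {\em zone} is a copy of $\Omega\times\ZZ$. The second coordinate of a
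vertex is its {\em level}, and the {\em shift} raises all levels by one. A {\em tube} is a locally finite,
shift-invariant graph $Y$ on a disjoint union of at most three zones, with a distinguished spanning subgraph
$F$ of the following form. For some permutation $t$ of $\Omega$, the edges of $F$ join each vertex $u=(x,n)$
to the vertex $u^+=(xt,n+1)$ of the same zone. The components of $F$ are two-way infinite paths, called
{\em strands}. The edges outside $F$ are called {\em rungs}, and we require every rung to join two different
strands. The {\em period} is the $k!$-th power of the shift. It maps every strand onto itself.

A {\em switch} is a $2$-regular spanning subgraph of $Y$ that has no cycles and differs from $F$ in finitely
many edges. Each strand has a lower end and an upper end. A {\em diagram} is a partition of the set of all
these ends into sets of size two. The components of a switch determine a diagram, and the diagrams that
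arise in this way are called {\em realizable}.

The product $DD'$ of two diagrams is formed by identifying the upper ends of $D$ with the lower ends of $D'$.
It is {\em proper} if this creates no closed loop. A switch can be moved arbitrarily high by the period
without changing its diagram. Hence a proper product of realizable diagrams is realizable.

For a given $h\ge1$ there are only finitely many tubes in which the levels of adjacent vertices differ by at
most $h$, and each has finitely many diagrams. So there is an integer $\lambda(h)\ge h+2$, depending only on
$k$ and $h$, with this property: every realizable diagram of such a tube is realized by a switch that differs
from $F$ only within the levels $0,\dots,\lambda(h)$.

A permutation of the strands is regarded as a diagram, which joins lower ends to upper ends. A {\em pair}
is a set of two strands, and two pairs are {\em adjacent} if they have exactly one strand in common. A
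{\em link from $a$ to $b$}, where $a$ and $b$ are pairs, is a diagram that joins the two lower ends of $a$,
joins the two upper ends of $b$, and joins the other lower ends to the other upper ends by some bijection.
The link from $a$ to $a$ whose bijection is the identity is denoted by $e_a$. It is the diagram that a
quadrilateral between the two strands of $a$ would produce.

Suppose that $b=\{y,z\}$ and $a'=\{x,y\}$ are adjacent, that $D$ is a link from $a$ to $b$, and that $D'$ is
a link from $a'$ to $b'$. In $DD'$, the path of $D$ that arrives at $x$ continues through $y$ to $z$ and then
goes up through $D'$. Therefore
\begin{equation}
\label{eq:product}
\text{$DD'$ is proper and is a link from $a$ to $b'$.}
\end{equation}

\begin{lemma}
\label{lem:power}
Let $a$ and $b$ be adjacent pairs. If some link from $a$ to $b$ is realizable, then $e_ae_b$ is realizable.
\end{lemma}

\begin{proof}
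Write $a=\{x,y\}$ and $b=\{y,z\}$, and let $D$ be the given link, with bijection $\pi$. Let $\eta$ be the
bijection from the strands outside $b$ to the strands outside $a$ that sends $x$ to $z$ and fixes the others.
By \eqref{eq:product}, $D^n$ is a realizable link from $a$ to $b$. Its bijection is
$(\pi\eta)^{n-1}\pi=(\pi\eta)^n\eta^{-1}$. If $n$ is the order of the permutation $\pi\eta$, this equals
$\eta^{-1}$, which is the bijection of $e_ae_b$.
\end{proof}

We now produce realizable links. A {\em bundle} is a permutation $s$ of the vertices of one zone, or of two
zones, such that $s$ commutes with the shift, $u$ is joined to $us$ by a rung for every $u$, and one of the
following holds:
\begin{itemize}
\item $s$ is {\em flat}: $u$ and $us$ always have the same level, possibly after a constant has been added to
all levels of one zone;
\item $s$ is {\em sloping}: it acts on one zone, and $us$ is always one level above $u$.
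\end{itemize}
The {\em arcs of $s$} are the arcs $(u,us)$, taken modulo the period, so they are finite in number. For such
an arc $r$, we write $\bar r$ for the pair consisting of the strands of $u$ and $us$.

\begin{lemma}
\label{lem:flip}
For every bundle $s$ there is a permutation $\nu$ of its arcs such that, for each arc $r$, some link from
$\bar r$ to $\overline{r\nu}$ is realizable.
\end{lemma}

\begin{proof}
Let $r=(u,w)$, where $w=us$. Delete the edges $uu^+$ and $ww^+$ from $F$ and add $uw$. We call the vertices
$u^+$ and $w^+$, which now have valency $1$, the {\em holes}. The following description applies at present
and will be maintained.
\begin{quote}
There are two holes, on different strands. The component of a hole is the part of its strand from the hole
upwards. One further component joins the two lower ends of $\bar r$. Every other component joins a lower end
to an upper end.
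\end{quote}
To {\em move} a hole $v$ means to add the rung from $v$ to $vs$ and to delete the edge from $vs$ to $(vs)^+$,
so that $(vs)^+$ becomes a hole in place of $v$. Call the move {\em legal} if the strand of $vs$ carries no
hole and no edge above $vs$ has been deleted from it. In that case the path which came from a lower end to
$vs$ now continues up the strand of $v$, so the description remains valid. If at some stage the two holes
form an arc $r'$ of $s$, we add the rung between them. This gives a switch whose diagram is a link from
$\bar r$ to $\overline{r'}$.

\Case{1} {\em $s$ is flat.} Renumber the levels so that $s$ preserves them. The holes $(v,v')$ have the same
level, and all deleted edges lie below it. Suppose that $v'\ne vs$. Then the move of $v$ is legal. After it,
the move of $v'$ is legal too, since the only strands that carry a hole are those of $v'$ and $vs$, and $v's$
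differs from both of these vertices. The holes are now
$$(v,v')\Phi=\big((vs)^+,(v's)^+\big).$$
This formula defines a permutation $\Phi$ of the finite set of ordered couples of distinct vertices of equal
level in the domain of $s$, modulo the period. The initial holes are $(us^{-1},u)\Phi$, and $(us^{-1},u)$ is
an arc of $s$. So we reach an arc of $s$, namely the first return of $(us^{-1},u)$ to the set of arcs under
$\Phi$. Call it $r\nu$. The first return map of a permutation to a subset is a permutation of that subset,
and so $\nu$ is a permutation.

\Case{2} {\em $s$ is sloping.} Now the holes are $(v,v')$ with $v'$ one level above $v$, and all deleted
edges lie below the level of $v'$. If $v'\ne vs$, then the move of $v$ is legal, because $vs$ is neither
$v^+$ nor $v'$. The new holes are
$$(v,v')\Phi=\big(v',(vs)^+\big).$$
This defines a permutation $\Phi$ of the ordered couples of vertices of the zone in which the second is one
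level above the first, modulo the period. We have $(us^{-1},u)\Phi=(u,u^+)$, which is not an arc of $s$, and
$(u,u^+)\Phi=(u^+,w^+)$. So again we reach the first return of $(us^{-1},u)$ to the set of arcs, and this
defines the permutation $\nu$.
\end{proof}

The links given by Lemma~\ref{lem:flip} for $r$ and for $r\nu$ cannot be multiplied directly, since a closed
loop would arise. We say that a diagram $W$ {\em separates} a pair $a$ if $W$ is a permutation that maps $a$
to a pair adjacent to $a$, or if $W$ is a link from $c$ to $c$ for some pair $c$ adjacent to $a$. In either
case, if $D$ is a link to $a$ and $D'$ is a link from $a$, then $DWD'$ is a proper product and a link, by
\eqref{eq:product}.

\begin{lemma}
\label{lem:return}
Let $s$ be a bundle such that, for every arc $r$ of $s$, some realizable diagram separates $\bar r$. Then for
every arc $r$ of $s$ some link from $\bar r$ to $\bar r$ is realizable. If a realizable transposition
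separates $\bar r$, then $e_{\bar r}$ is realizable.
\end{lemma}

\begin{proof}
Multiply the links of Lemma~\ref{lem:flip} along the cycle of $\nu$ that starts at $r$, inserting a
separating diagram between consecutive factors. The result is a realizable link $Q$ from $\bar r$ to
$\bar r$. Let $\pi$ be its bijection.

Let $\tau=(x\,x')$ be a realizable transposition, where $\bar r=\{x,y\}$ and $x'\notin\bar r$. In $Q\tau Q$,
the path that leaves the lower factor at $x'$ passes through $x$ and $y$ and enters the upper factor at $x'$
again. Hence $(Q\tau)^{n-1}Q$ is a link from $\bar r$ to $\bar r$ with bijection $\pi^n$. Take $n$ to be the
order of $\pi$.
\end{proof}

\section{Genuinely imprimitive graphs with blocks of size $k$}
\label{sec:blocks}

In this section $X$ is a connected graph of order $kp$, and $N$ is a normal subgroup of a transitive group
$G\le\Aut X$, with $p$ orbits of length $k$. We call these orbits the {\em blocks}. Put $L_1=\lambda(1)$ and
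$L=\lambda(L_1)$. Both numbers depend only on $k$.

Some $p$-element $\rho\in G$ permutes the blocks cyclically. Then $\rho^p$ fixes every block, so it is
trivial because $k<p$. The group $M=N\la\rho\ra$ is transitive, and the stabilizer of a block in $M$ is $N$.
Let $\Omega$ be a block and write $(x,z)$ for $x\rho^z$, where $x\in\Omega$ and $z\in\ZZ_p$. The {\em voltage}
of an arc from $(x,z)$ to $(x',z')$ is $z'-z$. It is constant on every $M$-orbit of arcs.

We first normalize the voltages. An $M$-orbit of edges with nonzero voltage forms a spanning subgraph in
which every component meets $\Omega$, so it has at most $k$ components. Adding at most $k-1$ further orbits
makes it connected. We replace $X$ by this spanning subgraph, and so have at most $2k$ nonzero voltages.

There is a nonzero voltage $\alpha$ such that no voltage equals $j\alpha$ for an integer $j$ with
$2\le|j|\le L$. Otherwise, passing repeatedly from a voltage to such a multiple, we would close a cycle of
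length at most $2k$. This would give an integer congruent to $1$ modulo $p$ with absolute value between $2$
and $L^{2k}$, which is impossible for large $p$. Replace $\rho$ by $\rho^\alpha$. Now $1$ is a voltage, and
every voltage other than $0$ and $\pm1$ is {\em far}, meaning that it is not congruent to an integer of
absolute value at most $L$.

Fix an $M$-orbit $O$ of arcs of voltage $1$. By K\"onig's theorem there is a permutation $t$ of $\Omega$ such
that $O$ contains all arcs from $(x,z)$ to $(xt,z+1)$. Among these permutations, choose one with an odd
number of cycles if there is any. The corresponding edges form a $2$-factor $F$ of $X$. A cycle of $t$ of
length $\ell$ gives one cycle of $F$, of length $\ell p$, and this cycle is invariant under $\rho$. The edges
of $X$ outside $F$ are again called {\em rungs}. Let $\Gamma$ be the multigraph whose vertices are the cycles
of $F$ and whose edges are the $\la\rho\ra$-orbits of rungs. It is connected.

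Let $O_1,\dots,O_j$, where $0\le j\le2$, be distinct $M$-orbits of arcs with far voltages
$\gamma_1,\dots,\gamma_j$. The {\em split tube} determined by them has a {\em main zone} and $j$ {\em side
zones}. It is mapped to $X$ by $\varphi$, where $(x,n)\varphi=(x,n)$ on the main zone and
$(x,n)\varphi=(x,n+\gamma_i)$ on the $i$-th side zone. Its edges are the following lifts under $\varphi$:
\begin{itemize}
\item in the main zone, the lifts of all edges of voltage $0$ or $\pm1$, which join equal or consecutive
levels;
\item in each side zone, the lifts of the edges of $F$, which join consecutive levels;
\item the lifts of the arcs of $O_i$, from level $n$ of the main zone to level $n$ of the $i$-th side zone.
\end{itemize}
If $j=2$ and $\gamma_2\equiv\gamma_1+\delta$ for an integer $\delta$, there is also a {\em merged tube with
offset $\delta$}. In it the second side zone is omitted, and the arcs of $O_2$ are lifted from level $n$ of
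the main zone to level $n+\delta$ of the first side zone. In both kinds of tube the distinguished subgraph is
the lift of $F$, and every rung joins two different strands.

Let $N$ act on each level of each zone as it acts on the corresponding block, and let $\widetilde M$ be the
group generated by $N$ and the shift. It preserves the set of edges within the main zone and the set of edges
between zones. It is transitive on the vertices of the main zone, and on the lifts of the arcs of $O$ to that
zone.

Since $N$ is transitive on every level of every zone, K\"onig's theorem splits the rungs in each
$\widetilde M$-orbit of edges into bundles. For an orbit within levels, we split its arcs, taken in both
directions, into flat bundles. For an orbit between consecutive levels, we remove the edges of $F$ and split
the rest into sloping bundles. An orbit between two zones splits into perfect matchings, and each of these,
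viewed as an involution, is a flat bundle. We call a pair of strands a {\em rung pair} if some rung joins
them.

\begin{lemma}
\label{lem:key}
One of the following statements holds in all split and merged tubes of $X$.
\begin{itemize}
\item[(A)] The diagram $e_ae_b$ is realizable for any two adjacent rung pairs $a$ and $b$.
\item[(B)] For every rung pair $a$, either $e_a$ or the transposition of the two strands of $a$ is
realizable.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the switches obtained by replacing, for finitely many $n$, the matching of $F$ between levels $n$
and $n+1$ of the main zone by another perfect matching lifted from $O$. Their diagrams are permutations of
the strands of the main zone. They are closed under products, so they form a group $\Pi$, which is the same
for all the tubes. We distinguish three cases.

\Case{1} {\em $O$ consists of the arcs along $F$.} Then $\widetilde M$ acts on the tube by automorphisms that
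preserve $F$. Each element of $N$ preserves the levels and permutes the strands, so it commutes with the
period. Hence $\widetilde M$ acts on the finite set $R$ of the arcs of all the bundles. The permutations of
Lemma~\ref{lem:flip} combine to a permutation $\nu$ of $R$.

For $r\in R$, let $d(r)$ be the number of $r'\in R$ such that $\overline{r'}$ is adjacent to $\bar r$. This
number depends only on the $\widetilde M$-orbit of the edge underlying $r$. Each bundle lies in one such
orbit, so $d(r\nu)=d(r)$. Define a digraph on $R$ by letting $r\to r'$ when $\overline{r\nu}$ is adjacent to
$\overline{r'}$. The outdegree of $r$ is $d(r\nu)$ and its indegree is $d(r)$. So every arc of this digraph
lies on a directed cycle.

Let $a=\bar r$ and $b=\overline{r'}$ be adjacent. Then $r'\nu^{-1}\to r$, so there is a directed path
$r=r_1\to r_2\to\dots\to r_m=r'\nu^{-1}$. By \eqref{eq:product}, the product of the links that
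Lemma~\ref{lem:flip} gives for $r_1,\dots,r_m$ is a realizable link from $a$ to $b$. Now (A) follows from
Lemma~\ref{lem:power}.

\Case{2} {\em $O$ has further arcs, and $\Pi$ contains no transposition.} Let $s$ be a bundle lifted from
$O$, and let $r=(u,us)$ be one of its arcs. Define a permutation $\sigma$ of the level of $u$ by
$(v\sigma)^+=vs$. It has no fixed points. For all $v$ in the cycle of $\sigma$ through $u$, replace the edge
$vv^+$ by the rung from $v$ to $vs$. This realizes a cyclic permutation $c\in\Pi$ with $\bar r=\{x,xc\}$,
where $x$ is the strand of $u$. The length of $c$ is at least $3$, so $c$ separates $\bar r$. By
Lemma~\ref{lem:return}, every rung pair coming from $O$ has a realizable link to itself.

Any rung pair $a$ contains a strand of the main zone, and that strand also belongs to a rung pair $a'$ coming
from $O$. If $a=a'$, then $a$ is separated by a permutation in $\Pi$. Otherwise $a$ is separated by a link
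from $a'$ to $a'$. So Lemma~\ref{lem:return} applies to every bundle, and every rung pair has a realizable
link to itself. For adjacent rung pairs $a$ and $b$, the product of their two links is a link from $a$ to
$b$. Again (A) follows from Lemma~\ref{lem:power}.

\Case{3} {\em $\Pi$ contains a transposition.} Identifying each strand with its vertex of level $n$, we
obtain from $\Pi$ a permutation group $\Pi_n$ on that level of the main zone. By a {\em transport} we mean a
composition of perfect matchings lifted from $O$, leading from level $n$ to some higher level. Every element
of $\Pi$ can be realized above level $n$. So $\Pi_n$ consists of the permutations $\mu\mu_0^{-1}$, where
$\mu$ is a transport and $\mu_0$ is the transport along $F$ to the same level. As $\Pi_n$ is a group, it is
equal to the set of all $\mu{\mu'}^{-1}$, where $\mu$ and $\mu'$ are transports to a common level. This
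description does not involve $F$, and therefore $\widetilde M$ permutes the groups $\Pi_n$.

Call two strands of the main zone {\em equivalent} if they are equal or their transposition lies in $\Pi$.
This is an equivalence relation. The relation that it induces on vertices of equal level is invariant under
$\widetilde M$. Hence all classes have the same size $h\ge2$.

Suppose that $h\ge3$. A rung pair $a$ contains a strand $x$ of the main zone, and $x$ is equivalent to some
$x'\notin a$. So the transposition $(x\,x')$ separates $a$, and Lemma~\ref{lem:return} gives (B).

Suppose that $h=2$, and let $u^*$ be the other vertex in the class of $u$. The rungs that join equivalent
strands are those of the form $uu^*$ or $u(u^+)^*$. The group $\widetilde M$ commutes with $*$ and is
transitive on the vertices of the main zone and on the lifted arcs of $O$. So, for each of the two forms,
either no such rung exists or there is one for every $u$. Removing these rungs therefore preserves
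regularity, and we may split the remaining rungs into bundles as before. Each remaining rung pair consists of
inequivalent strands, so it is separated by a transposition in $\Pi$, and its diagram $e_a$ is realizable by
Lemma~\ref{lem:return}. For the removed rungs, the transposition itself is realizable. Thus (B) holds.
\end{proof}

\begin{proposition}
\label{pro:blocks}
The graph $X$ has a Hamilton path. If $k$ is odd, or if $N$ has no subgroup of index $2$, then $X$ has a
Hamilton cycle.
\end{proposition}

\begin{proof}
We first transfer switches to $X$. Suppose that at most two orbits with far voltages are given. If there are
two, and their voltages differ by an integer $\delta$ with $|\delta|\le L_1$, we use the merged tube with
offset $\delta$ and call its levels $0,\dots,L$ the {\em window}. Otherwise we use the split tube, with the
levels $0,\dots,L_1$ as the window. Every realizable diagram is realized within the window, by the choice of
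$L_1$ and $L$. Also $\varphi$ is injective on the window, because the voltages are far. So the switch can be
performed in $X$, and it turns $F$ into another $2$-factor.

The image of a window lies in at most three intervals of at most $L+1$ consecutive blocks. We shall use at
most $k$ switches. As $p$ is large, we can translate them by powers of $\rho$ so that their windows are
pairwise disjoint. This does not change the cycles of $F$ on which their strands lie.

The number of cycles in the resulting $2$-factor depends only on the diagrams. We may therefore count it
after replacing each switch by any formal operation with the same diagram, whether or not that operation uses
edges of $X$. The diagram $e_a$ belongs to a {\em turn}, which replaces edges $uu^+$ and $ww^+$ on the two
strands of $a$ by $uw$ and $u^+w^+$. The diagram $e_ae_b$ belongs to two turns, and a transposition to the
replacement of $uu^+$ and $ww^+$ by $uw^+$ and $wu^+$. A turn or a transposition applied to two different
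cycles merges them.

Let $\Delta$ be a spanning tree of $\Gamma$. If (B) of Lemma~\ref{lem:key} holds, we perform one switch for
each edge of $\Delta$ and obtain a Hamilton cycle. So assume that (A) holds. Colour $\Delta$ properly with
two colours and define $\Delta'$ as follows.
\begin{itemize}
\item If $\Delta$ has an even number of edges, put $\Delta'=\Delta$.
\item If $\Delta$ has an odd number of edges and $\Gamma$ is not bipartite, add to $\Delta$ an edge of
$\Gamma$, possibly a loop, whose ends have the same colour.
\item Otherwise, delete a leaf from $\Delta$.
\end{itemize}
Then $\Delta'$ is connected and has an even number of edges, no parallel edges, and at most one loop. Group
its edges as in Lemma~\ref{lem:kotzig}.

Consider a group of two edges with common vertex $C$, and a strand $y$ of the main zone that is mapped onto
the cycle $C$. The strand $y$ passes over every $\la\rho\ra$-orbit of vertices of $C$. So in a suitable tube,
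which needs at most two orbits with far voltages, there are rungs at $y$ lying over the two edges. Let
$a=\{x,y\}$ and $b=\{y,z\}$ be their pairs. The strands $x$ and $z$ lie over different cycles of $F$, so $a$
and $b$ are adjacent. We perform a switch with diagram $e_ae_b$. Doing this for all groups amounts to
performing one turn for each edge of $\Delta'$.

The turns may be carried out in any order. Those for the tree edges of $\Delta'$ merge the cycles that are
vertices of $\Delta'$ into one cycle. A turn that merges two cycles makes the new cycle run forwards on one
side of the turn and backwards on the other. By induction, the merged cycle runs forwards along the cycles of
$F$ of one colour and backwards along those of the other colour. If an edge was added to $\Delta$, its turn
therefore concerns two edges $uu^+$ and $ww^+$ that are traversed in the same direction. Such a turn reverses
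a segment and leaves a single cycle.

Thus we obtain a Hamilton cycle unless a leaf was deleted. In that event we obtain a $2$-factor with two
cycles, and the connectedness of $X$ gives a Hamilton path. It remains to see when this happens, so let
$\Gamma$ be bipartite with an even number of vertices.

Suppose that $O$ has arcs other than those along $F$. Then there is a permutation $t'$ of $\Omega$, also
given by arcs of $O$, that differs from $t$ at every point. Let $c$ be a cycle of $t't^{-1}$. The permutation
$ct$ is given by arcs of $O$ as well, so by the choice of $t$ both $t$ and $ct$ have an even number of
cycles. They have the same sign, and hence $c$ has odd length. The rungs from $(x,z)$ to $(xt',z+1)$, with
$x$ in $c$, then form a closed walk of odd length in $\Gamma$. This is a contradiction.

So $O$ consists of the arcs along $F$, and $N$ permutes the cycles of $F$. It does so transitively, since all
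of them meet $\Omega$. The subgroup of $N$ that fixes both colour classes of the connected bipartite
multigraph $\Gamma$ therefore has index $2$. The two classes divide $\Omega$ into equal halves, so $k$ is
even.
\end{proof}

\section{Quasiprimitive and primitive graphs}
\label{sec:quasi}

From now on $X$ is any connected vertex-transitive graph of order $kp$, and $G=\Aut X$. The following lemma
is also needed for parts (i) and (iv) of Theorem~\ref{the:main}.

\begin{lemma}
\label{lem:structure}
At least one of the following holds.
\begin{itemize}
\item[(a)] The valency of $X$ is at least $(p-1)/k$, and $X$ has a Hamilton cycle.
\item[(b)] The group $G$ has a normal subgroup $N$ of order prime to $p$ such that $G/N$ is isomorphic to a
subgroup of $\AGL(1,p)$ containing the translations.
\item[(c)] The valency of $X$ exceeds $k^2$, and $G$ has an intransitive subgroup of index $2$. In
particular, $k$ is even.
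\end{itemize}
\end{lemma}

\begin{proof}
In (a), the Hamilton cycle follows from the bound on the valency by Proposition~\ref{pro:dense}. So assume
that the valency is less than $(p-1)/k$. An automorphism of order $p$ that fixes a vertex would fix all its
neighbours, and hence all vertices. Thus vertex stabilizers have order prime to $p$, and $p^2$ does not
divide $|G|$.

Let $N$ be the largest normal subgroup of $G$ of order prime to $p$, and let $T$ be a minimal normal subgroup
of $G/N$. The order of $T$ is divisible by $p$ but not by $p^2$, so $T$ is simple. Suppose that $|T|=p$. By
the Schur--Zassenhaus theorem, the centralizer of $T$ in $G/N$ is $T\times K$ with $|K|$ prime to $p$. Here
$K$ is normal in $G/N$, so it is trivial, and (b) follows.

Suppose that $T$ is nonabelian, and call the orbits of $N$ {\em cells}. The stabilizer $T_B$ of a cell $B$
has order prime to $p$, so its index in $T$ is a multiple of $p$, and it is at most $kp$. Let $U$ be a
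maximal subgroup of $T$ containing $T_B$. Its index $n$ is a multiple of $p$, for otherwise $n\le k$ and $T$
would embed in $S_k$. Moreover $|U:T_B|\le k$.

Let $\mathcal U$ be the set of maximal subgroups of $T$ of index $mp$ with $m\le k$. By
Proposition~\ref{pro:LS}, it consists of one conjugacy class, on which $T$ is doubly transitive, or of two
such classes, the stabilizers of points and of hyperplanes in $\PSL(d,q)$ with $d\ge3$. Thus $U$ is
transitive on the other $n-1$ members of its own class. On the second class, if there is one, its orbits have
lengths $q^{d-1}$ and $(n-1)/q\ge\sqrt n-1$. It follows that every orbit of $T_B$ on
$\mathcal U\setminus\{U\}$ has length at least $(\sqrt p-1)/k$, and at least $(p-1)/k$ if it lies in the
class of $U$.

In particular $U$ is the only member of $\mathcal U$ containing $T_B$, and we denote it by $U(B)$. The map
$B\mapsto U(B)$ commutes with the action of $G/N$, so it is not constant. Since $X$ is connected, some edge
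joins cells $B$ and $B'$ with $U(B)\ne U(B')$. Every vertex of $B$ has a neighbour in each cell of the
$T_B$-orbit of $B'$. So the valency of $X$ is at least the length of the $T_B$-orbit of $U(B')$.

By our assumption on the valency, $U(B)$ and $U(B')$ lie in different classes. The valency is at least
$(\sqrt p-1)/k>k^2$. As $G$ is transitive on the cells, it interchanges the two classes. The subgroup that
fixes both classes has index $2$ and has two orbits of equal length on the vertices. This gives (c).
\end{proof}

\begin{proposition}
\label{pro:quasi}
If $X$ is not genuinely imprimitive, then $X$ has a Hamilton cycle.
\end{proposition}

\begin{proof}
All nontrivial normal subgroups of $G$ are transitive, so (c) of Lemma~\ref{lem:structure} does not hold. In
case (b) the group $N$ is intransitive and hence trivial. The normal subgroup of order $p$ is then
transitive, so $X$ is a circulant of order $p$, in which the orbit of any edge is a Hamilton cycle. In case
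(a) there is nothing to prove.
\end{proof}

\section{Long cycles}
\label{sec:long}

We keep the notation of Section~\ref{sec:quasi}. Call a $2$-factor {\em $\rho$-stable} if each of its cycles
is invariant under the automorphism $\rho$.

\begin{lemma}
\label{lem:factor}
The graph $X$ has a $\rho$-stable $2$-factor for some $(k,p)$-semiregular automorphism $\rho$.
\end{lemma}

\begin{proof}
Let $Z$ be a graph with an $(m,p)$-semiregular automorphism $\rho$. Let $A=(a_{ij})$ be the symmetric
$m\times m$ matrix in which $a_{ij}$ counts the neighbours in the $j$-th orbit of a vertex in the $i$-th
orbit. We begin with the standard lifting argument:
\begin{quote}
$(*)$ If some permutation $\sigma$ satisfies $a_{i,i\sigma}\ge2$ for all $i$, then $Z$ has a $\rho$-stable
$2$-factor.
\end{quote}
Indeed, a fixed point of $\sigma$ gives a cycle of length $p$ inside one orbit. For a cycle of $\sigma$ of
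length $2$, two different $\la\rho\ra$-orbits of edges form a cycle of length $2p$. For a cycle of length
$\ell\ge3$, choose an orbit of edges for each step. Their union is one cycle of length $\ell p$ or $p$
cycles of length $\ell$. In the second event, changing the choice at one step gives the first.

Suppose that the valency $d$ of $X$ exceeds $k^2$, and take $\rho$ from Proposition~\ref{pro:semireg}. The
matrix $A$ of $X$ is a sum of $d$ permutation matrices. At most $k^2$ of them meet an entry of $A$ equal to
$1$, so $(*)$ applies.

Suppose now that $d\le k^2$. Then (b) of Lemma~\ref{lem:structure} holds, and vertex stabilizers have order
prime to $p$. Let $\rho\in G$ have order $p$, so that $\rho$ is $(k,p)$-semiregular. Put $H=G/N$, let $P$ be
its subgroup of translations, and let $Z$ be the quotient graph of $X$ on the orbits of $N$. It suffices to
find a $\rho$-stable $2$-factor of $Z$. Indeed, adjacent orbits of $N$ are joined by a regular bipartite
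graph. So we can choose perfect matchings over the edges of that $2$-factor, invariantly under $\rho$. They
form a $2$-factor of $X$ whose cycles have lengths divisible by $p$. There are at most $k$ such cycles, so
$\rho$ fixes each of them.

The group $H$ permutes the $P$-orbits of $Z$ transitively and preserves the matrix $A$ of $Z$. If some entry
is at least $2$, then all rows and columns contain equally many such entries, and $(*)$ applies by K\"onig's
theorem. So assume that all entries are $0$ or $1$. As $H/P$ is abelian, the stabilizer of a vertex of $Z$
fixes every $P$-orbit, and hence fixes every neighbour of that vertex. By connectedness it acts trivially on
$Z$. It is then a normal subgroup of $H$ of order prime to $p$, so it is trivial.

Thus $Z$ is a Cayley graph of $H$, in which $g$ is adjacent to $gs$ for $s$ in a generating set $S=S^{-1}$.
The elements of $S$ lie in distinct cosets of $P$, and none lies in $P$. Each of them fixes exactly one point
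of the affine line, and they cannot all fix the same point. So there are $a,b\in S$ that do not commute.
Using bars for images in the cyclic group $H/P$, we have $\bar b\ne\bar a^{\pm1}$. We may assume that the
order $r$ of $a$, which is also the order of $\bar a$, is at least $3$.

A cycle in the Cayley graph of $H/P$ lifts to a single $\rho$-invariant cycle if the word describing it has a
nontrivial value in $H$. It is enough to partition $\la\bar a,\bar b\ra$ into such cycles, since the same
words serve for its cosets.

\Case{1} {\em $\bar b\in\la\bar a\ra$.} Then $b=\tau a^j$ with $1\ne\tau\in P$ and $2\le j\le r-2$. The word
$ba^{1-j}ba^{r-j-1}$ describes a cycle through all of $\la\bar a\ra$. Its value is $\tau a\tau a^{-1}$, which
is nontrivial because $r\ne2$.

\Case{2} {\em $\bar b\notin\la\bar a\ra$.} Divide the cosets $\la\bar a\ra,\bar b\la\bar a\ra,\dots$ of
$\la\bar a\ra$ in $\la\bar a,\bar b\ra$ into runs of two or three consecutive ones. A run of two is covered
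by the word $a^{r-1}ba^{1-r}b^{-1}$, whose value $a^{-1}bab^{-1}$ is nontrivial. A run of three is covered by
each of the words
$$w_i=a^{r-1}b\,a^{-i}\,(ba^{r-1}b^{-1})\,a^{i+2-r}b^{-1},\qquad i=0,1.$$
The value of $w_i$ is $a^{-1}b\,(a^{-i}ca^i)\,ab^{-1}$, where $c=ba^{-1}b^{-1}a$ is a nontrivial
translation. Since $a$ does not commute with $c$, the two values differ, and one of them is nontrivial.
\end{proof}

\begin{proposition}
\label{pro:long}
The graph $X$ has a cycle of length at least $kp-2k^2\sqrt p$.
\end{proposition}

\begin{proof}
Take a $2$-factor as in Lemma~\ref{lem:factor}. Let $uv$ be an edge joining two of its cycles $C$ and $C'$,
of lengths $\ell p$ and $\ell'p$. The automorphism $\rho$ rotates them by $\ell\theta$ and $\ell'\theta'$
steps, for some nonzero $\theta,\theta'\in\ZZ_p$. Divide $\ZZ_p^2$ into $\lfloor\sqrt p\rfloor^2<p$ nearly
equal boxes. Two of the $p$ points $(i\theta,i\theta')$ lie in the same box. Hence some nontrivial power
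$\rho^j$ rotates $C$ by at most $2\ell\sqrt p$ steps and $C'$ by at most $2\ell'\sqrt p$ steps, in one
direction or the other.

Delete the edges and inner vertices of the short path of $C$ from $u$ to $u\rho^j$, and do the same for the
short path of $C'$ from $v$ to $v\rho^j$. Then add $uv$ and its image under $\rho^j$. This merges the two
cycles and loses at most $2k\sqrt p$ vertices.

We do this for each edge of a spanning tree on the set of cycles, so at most $k-1$ times. At each step $uv$
may be replaced by any of its $p$ translates under $\la\rho\ra$. A short path used earlier meets the new
short path on the same cycle for only $O(\sqrt p)$ of these translates. So all the short paths can be chosen
disjoint. We end with one cycle that misses at most $2k^2\sqrt p$ vertices.
\end{proof}

\section{The proof of the main theorem}
\label{sec:proof}

\noindent{\sc Proof of Theorem~\ref{the:main}.}
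Parts (ii), (iii) and (iv) are Propositions~\ref{pro:quasi}, \ref{pro:blocks} and \ref{pro:long},
respectively.

For (i), let $\gcd(k,p-1)=1$. Then $k$ is odd, so by Lemma~\ref{lem:structure} we may assume that (b) of that
lemma holds. Let $M$ be the preimage in $G$ of the group of translations. It is a normal subgroup whose index
divides $p-1$. The number of its orbits divides both $p-1$ and $kp$, so $M$ is transitive. Its normal
subgroup $N$ has index $p$ and is intransitive, since $p$ does not divide $|N|$. Hence $N$ has $p$ orbits of
length $k$, and Proposition~\ref{pro:blocks} gives a Hamilton cycle.
\hfill\rule{2.5mm}{3mm}

\bigskip\noindent{\bf Remark.}
The proof gives a Hamilton path whenever (b) of Lemma~\ref{lem:structure} holds with $M$ transitive. So, for
fixed $k$ and large $p$, Lov\'asz's question remains open in two situations only. The first is case (b) with
$M$ having $m>1$ orbits, where $m$ divides $\gcd(k,p-1)$. The second is case (c), which comes from the
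points and hyperplanes of a projective space. The first includes covers of hexagonal grids on the torus.
There the two holes of Lemma~\ref{lem:flip} drift apart instead of meeting again, and our method does not
apply.

\end{document}
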